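# Rankers over Infinite Words without Algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dartois, Kufleitner, and Lauser characterized the fragments $\mathrm{FO}^2$, $\Sigma_2\cap\mathrm{FO}^2$, $\Pi_2\cap\mathrm{FO}^2$, and $\Delta_2$ over finite and infinite words by rankers, by unambiguous temporal logic, and by unambiguous interval temporal logic. Their proof builds on the algebraic theory of these fragments. We give an elementary, self-contained proof of all of these characterizations. We mark the positions of a word that short rankers reach, and one pigeonhole argument shows that the factors between the marks can be exchanged. No monoids are used, and the only result taken from the literature is the soundness of the two-pebble game.

## 1 Introduction

Over finite words, first-order logic with two variables defines the same languages as $\Delta_2=\Sigma_2\cap\Pi_2$ [12]. When infinite words are admitted, this class splits into four. Dartois, Kufleitner, and Lauser [1] described all four by *rankers*, that is, by sequences of jumps to the next or the previous occurrence of a letter [11, 13]. A jump to the last of infinitely many occurrences fails in their *eager* semantics, and it ends at a point at infinity in their *lazy* semantics. They showed the following.

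- $\mathrm{FO}^2$ consists of the Boolean combinations of rankers, in either semantics (Theorem 1).
- $\Sigma_2\cap\mathrm{FO}^2$ consists of the positive combinations of eager rankers that may end with a test "no $a$ to the right" (Theorem 2).
- $\Delta_2$ consists of the Boolean combinations of rankers that start at the left end (Theorem 3).
- $\Pi_2\cap\mathrm{FO}^2$ consists of the positive combinations of lazy rankers that may end with a test "no $a$ to the left" (Theorem 4).

We reprove these results together with all their temporal logic versions. Our Theorem 1 combines Theorems 1 and 5 of [1], and the other theorems keep their numbers.

The proof in [1] imports four theorems of Diekert and Kufleitner [3]: three descriptions by unambiguous polynomials, and a topological criterion for $\Pi_2$. These rest on recognition by finite monoids and on the variety $\mathbf{DA}$. Three inductions then translate polynomials into interval logic, and two negation-preserving translations lead from there to temporal logic. Later work on fragments of $\mathrm{FO}^2$ over infinite words is algebraic as well [5].

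We replace the imported theory by Proposition 3. Mark the positions reached by rankers of length at most $n$. As $n$ grows, the gaps between the marks shrink, but their alphabets can shrink only $|\Gamma|$ times. While the alphabet stays constant, each step marks another copy of it beside the gap. A formula cannot tell what lies between many such copies. Hence the marks and the gap alphabets determine membership in the language, up to the behavior at infinity. Since each mark is named by a ranker, this information can be written down directly in either temporal logic. The lazy descriptions then follow by complementation. Neither arbitrary unambiguous polynomials nor the negation-preserving translations are needed.

Several ingredients are known, and we prove them again in the form we need. The positions of short rankers and the intervals between them are central to Weis and Immerman's analysis of $\mathrm{FO}^2$ over finite words [13], which is the closest precursor of Proposition 3. Pandya and Shah [8] give another route from two variables to rankers over finite words that avoids algebra. Fleischer and Kufleitner [4] delete positions according to ranker lengths in the setting of Simon's congruence. Our notion of stability is the identity of $\mathbf{DA}$ written for words. The arguments for Lemmas 2 and 4, like cutting at first and last occurrences, are classical [2, 9, 10, 12]. The alphabetic topology and its relation to $\Sigma_2$ are due to [3]. From [1] we take the formulas of Lemma 1, the distribution rules of Section 3.2, and the naming of interval ends by rankers (see also [7]). Proposition 2 and Lemma 6 extend ideas from Lemmas 7, 9, and 10 of [1].

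## 2 Preliminaries

Fix a finite non-empty alphabet $\Gamma$. For $A\subseteq\Gamma$ let $A^\infty=A^*\cup A^\omega$, with $\emptyset^\infty=\{\varepsilon\}$. Latin letters $e,f,p,u,v,w$ stand for finite words unless stated otherwise. The letters of a word $\alpha\in\Gamma^\infty$ form the set $\mathrm{alph}(\alpha)$, and those with infinitely many occurrences form $\mathrm{im}(\alpha)$. We put $A^{\mathrm{im}}=\{\alpha\mid \mathrm{im}(\alpha)=A\}$.

Positions are numbered from $1$. We also use two end points $0$ and $\infty$, with the convention $\infty<\infty$ of [1]. The *content* of an interval $(x;y)$ is the factor strictly between $x$ and $y$. The interval is *bounded* if $y\ne\infty$. A *monomial* is a language $A_0^*a_1A_1^*\cdots a_kA_k^\infty$.

A language $L$ is *open* (in the alphabetic topology) if each $\alpha\in L$ has a prefix $u$ such that $\alpha\in uA^\infty\subseteq L$ for $A=\mathrm{im}(\alpha)$. All longer prefixes then have this property, too. So finite unions and intersections of open languages are open. Complements of open languages are *closed*.

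Let $m\ge1$. A finite word $e$ is *$m$-rich* if it is a product of $m$ words that all have the alphabet $\mathrm{alph}(e)$. This property survives decreasing $m$ and inserting letters of $\mathrm{alph}(e)$. A language $L$ is *$m$-stable* if

$$pe\gamma\in L\iff peue\gamma\in L \tag{S}$$

for all $m$-rich $e$ and all $u\in\mathrm{alph}(e)^*$, $p\in\Gamma^*$, $\gamma\in\Gamma^\infty$. The complement of $L$ is then $m$-stable as well.

We distinguish three *tail conditions* for $m$. Each ranges over all $p\in\Gamma^*$, all $m$-rich $e$, and all $\gamma,\delta\in A^\infty$, where $A=\mathrm{alph}(e)$.

- **(T1)** If $pe\gamma\in L$ and $\mathrm{im}(\gamma)=\mathrm{im}(\delta)=A$, then $pe\delta\in L$.
- **(T2)** If $pe\gamma\in L$ and $\mathrm{im}(\gamma)=A$, then $pe\delta\in L$.
- **(T3)** If $pe\gamma\in L$, then $pe\delta\in L$.

### 2.1 Fragments of First-Order Logic

First-order formulas speak about the positions of a word through the predicates $x<y$ and $\lambda(x)=a$. Sentences of $\mathrm{FO}^2$ use two variable names. Sentences of $\Sigma_2$ have the form $\exists^*\forall^*\psi$ with $\psi$ quantifier-free, and $\Pi_2$ consists of their negations. The same symbols denote the classes of definable subsets of $\Gamma^\infty$, and $\Delta_2=\Sigma_2\cap\Pi_2$.

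As in [1], $\Sigma_2$ is closed under finite unions and intersections. (On non-empty words these are the prenex laws, and on the empty word it is a convention.) Every monomial is in $\Sigma_2$: guess the positions of the $a_i$ and check the labels of all other positions.

We use one textbook fact [6]. If Duplicator wins the Ehrenfeucht–Fraïssé game with two pairs of pebbles and $d$ rounds on two words, then these words satisfy the same $\mathrm{FO}^2$-sentences of quantifier depth at most $d$.

## 3 Rankers and Unambiguous Temporal Logics

The logics below are those of [1]. We use one syntax with two readings, where [1] marks lazy modalities by a superscript $\ell$. The reading is eager unless stated otherwise.

### 3.1 Rankers

Given a word $\alpha$, let $\mathsf X_a(x)$ be the least $a$-position $y>x$, and let $\mathsf Y_a(x)$ be the greatest $a$-position $y<x$, provided these exist. This is the *eager* reading. The *lazy* reading has the same definition, except that $\infty$ counts as an $a$-position for every $a\in\mathrm{im}(\alpha)$. The readings differ only for $x=\infty$ and $a\in\mathrm{im}(\alpha)$. There both steps are undefined eagerly, and both yield $\infty$ lazily.

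A *ranker* $r$ is a finite sequence of steps $\mathsf X_a$ and $\mathsf Y_a$, executed from left to right. An *$\mathsf X$-ranker* begins with some $\mathsf X_a$ and starts at $0$. A *$\mathsf Y$-ranker* begins with some $\mathsf Y_a$ and starts at $\infty$. If all steps are defined, then $r(\alpha)$ is the point reached. The words on which $r$ is defined form $L(r)$, with $L(\varepsilon)=\Gamma^\infty$. An $\mathsf X$-ranker never visits $\infty$, so its two readings agree.

For $n\ge1$, the *skeleton* $S_n(\alpha)$ is the set of positions reached by non-empty eager rankers of length at most $n$. Its elements $x_1<\dots<x_k$ are the *marks*. With $x_0=0$ and $x_{k+1}=\infty$, its *gaps* are the intervals $(x_i;x_{i+1})$. Let $a_i$ be the label of $x_i$, and let $A_i$ be the alphabet of the content of $(x_i;x_{i+1})$. Then $\alpha$ belongs to the monomial

$$P_n(\alpha)=A_0^*a_1A_1^*\cdots a_kA_k^\infty .$$

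Using only $\mathsf X$-rankers, we obtain $S^{\mathsf X}_n(\alpha)$ and $P_n^{\mathsf X}(\alpha)$ in the same way. For fixed $n$ the number of marks is bounded, so only finitely many monomials arise. The set $S_n(\alpha)$ contains the last occurrence of every letter that has one. Therefore its unbounded gap has the alphabet $\mathrm{im}(\alpha)$.

**Example 1** For $\alpha=ababc(ab)^\omega$ we have $S_1(\alpha)=\{1,2,5\}$ and $P_1(\alpha)=ab\{a,b\}^*c\{a,b\}^\infty$. ◊

### 3.2 Unambiguous Temporal Logic

Formulas of $\mathrm{TL}$ are built from $\top$ by Boolean connectives and the modalities $\mathsf X_a$ and $\mathsf Y_a$. For a step $\mathsf Z$, the formula $\mathsf Z\varphi$ holds at $x$ if $\mathsf Z(x)$ is defined and $\varphi$ holds there. The *atomic modalities* are $\mathsf G_{\bar a}=\neg\mathsf X_a\top$ and $\mathsf H_{\bar a}=\neg\mathsf Y_a\top$. To evaluate a formula on a word, evaluate its outermost $\mathsf X_a$ and $\mathsf G_{\bar a}$ at $0$, and its outermost $\mathsf Y_a$ and $\mathsf H_{\bar a}$ at $\infty$.

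For $\mathcal C\subseteq\{\mathsf G,\mathsf H\}$, the fragment $\mathrm{TL}^+[\mathcal C]$ forbids negation but allows the atomic modalities in $\mathcal C$. A subscript $\mathsf X$ requires every outermost modality to be some $\mathsf X_a$ or $\mathsf G_{\bar a}$. A prefix $\ell$ indicates the lazy reading. We allow $\bot$ in all positive fragments. This adds nothing, since $\bot$ can be propagated outwards and each fragment we use can say "$a$ occurs and $a$ does not occur".

A *(positive) ranker language* is a finite (positive) Boolean combination of languages $L(r)$. For ranker languages *with $\mathsf G$* or *with $\mathsf H$*, we also admit the formulas $s\,\mathsf G_{\bar a}$ or $s\,\mathsf H_{\bar a}$ as rankers, where $s$ is a ranker. On its own, $\mathsf G_{\bar a}$ counts as an $\mathsf X$-ranker and $\mathsf H_{\bar a}$ as a $\mathsf Y$-ranker.

Steps are partial functions. So they distribute over $\wedge$ and $\vee$, and $\mathsf Z\neg\varphi\equiv\mathsf Z\top\wedge\neg\mathsf Z\varphi$. Moving the connectives outwards gives the following in both readings.

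> **(R)** $\mathrm{TL}$ defines exactly the ranker languages, and $\mathrm{TL}^+[\mathcal C]$ defines exactly the positive ranker languages with $\mathcal C$. The subscript $\mathsf X$ corresponds to using only $\mathsf X$-rankers.

Write $\mathsf W_a\varphi$ for $\mathsf G_{\bar a}\vee\mathsf X_a\varphi$. Starting from $\varrho_\varepsilon=\top$ and $\vartheta_\varepsilon=\bot$, define

$$\begin{aligned}
\varrho_r&=\mathsf Y_a\varrho_s, &\vartheta_r&=\mathsf W_a\varrho_r &&\text{for } r=s\,\mathsf X_a,\\
\vartheta_r&=\mathsf W_a\vartheta_s, &\varrho_r&=\mathsf Y_a\vartheta_r &&\text{for } r=s\,\mathsf Y_a.
\end{aligned}$$

**Lemma 1** *Let the non-empty eager ranker $r$ reach the position $z$ of $\alpha$. At every position $x$, the formula $\varrho_r$ holds if and only if $x>z$, and $\vartheta_r$ holds if and only if $x\ge z$. Read lazily, both formulas hold at $\infty$.*

*Proof:* Read the formulas lazily, which changes nothing at finite positions, and let $x$ be a position or $\infty$. Let $a$ be the label of $z$. Then

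- $x>z$ if and only if $\mathsf Y_a(x)$ is defined and $\mathsf Y_a(x)\ge z$;
- $x\ge z$ if and only if $\mathsf X_a(x)$ is undefined or $\mathsf X_a(x)>z$.

If $r=s\,\mathsf X_a$, then an $a$-position is $\ge z$ exactly if it is $>s(\alpha)$; for empty $s$ it always is. By induction, the first equivalence gives the claim for $\varrho_r$, and then the second gives it for $\vartheta_r$. If $r=s\,\mathsf Y_a$, then an $a$-position is $>z$ exactly if it is $\ge s(\alpha)$; for empty $s$ it never is. Now use the equivalences in the opposite order. □

### 3.3 Unambiguous Interval Temporal Logic

Formulas of $\mathrm{ITL}$ are built from $\top$ by Boolean connectives and the binary modalities $\mathsf F_a$ and $\mathsf L_a$. The formula $\varphi\,\mathsf F_a\,\psi$ holds on $(x;y)$ if $z=\mathsf X_a(x)$ is defined, $x<z<y$, the formula $\varphi$ holds on $(x;z)$, and $\psi$ holds on $(z;y)$. For $\varphi\,\mathsf L_a\,\psi$ take $z=\mathsf Y_a(y)$ instead. A word satisfies a formula if its interval $(0;\infty)$ does.

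The atomic modalities are $\mathsf G_{\bar a}=\neg(\top\,\mathsf F_a\top)$ and $\mathsf H_{\bar a}=\neg(\top\,\mathsf L_a\top)$. In the lazy reading, $\mathsf H_{\bar a}$ has the additional disjunct $\bigvee_{b}(\top\,\mathsf L_b\top)\,\mathsf F_b\top$. Thus the lazy $\mathsf H_{\bar a}$ is true on the interval $(\infty;\infty)$ of every infinite word, and on an interval with finite left end it says that $a$ does not occur.

The fragments $\mathrm{ITL}^+[\mathcal C]$ and the prefix $\ell$ are defined as for $\mathrm{TL}$. A subscript $\mathsf F$ restricts to *future formulas*, in which every $\mathsf L_a$ and $\mathsf H_{\bar a}$ lies within the left operand of some $\mathsf F_b$.

**Proposition 1** *Every $P_n(\alpha)$ is definable in $\mathrm{TL}^+[\mathsf G]$ and in $\mathrm{ITL}^+[\mathsf G]$. Every $P^{\mathsf X}_n(\alpha)$ is definable in $\mathrm{TL}^+_{\mathsf X}[\mathsf G]$ and in $\mathrm{ITL}^+_{\mathsf F}[\mathsf G]$.*

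*Proof:* Let $P=A_0^*a_1\cdots a_kA_k^\infty$ be the monomial. For each mark $x_i$ choose a shortest ranker $r_i$ reaching it; in the second case choose a shortest $\mathsf X$-ranker. Put $r_0=r_{k+1}=\varepsilon$ and consider

$$\bigwedge_{i=1}^{k} r_i\,\varrho_{r_{i-1}}\ \wedge\ \bigwedge_{i=0}^{k}\ \bigwedge_{b\notin A_i} r_i\,\mathsf W_b\,\vartheta_{r_{i+1}} .$$

By Lemma 1, this formula says that $r_1,\dots,r_k$ reach increasing positions and that the $k+1$ remaining factors are words over $A_0,\dots,A_k$. So all its models are in $P$. Conversely, factorize a word $\beta\in P$ according to $P$. Let $y_i$ be the position of the displayed letter $a_i$, with $y_0=0$ and $y_{k+1}=\infty$. On $\alpha$, each step of $r_i$ leads from some $x_g$ to some $x_h$, passing only marks and gaps without the letter $a_h$. On $\beta$ the same step therefore leads from $y_g$ to $y_h$. Hence $r_i(\beta)=y_i$ for $1\le i\le k$, and $\beta$ is a model.

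For interval logic we construct, for $0\le g<h\le k+1$, a formula $\psi_{g,h}$ saying that the content of the current interval is in $A_g^*a_{g+1}\cdots a_{h-1}A_{h-1}^\infty$. Let $\psi_{g,g+1}=\bigwedge_{b\notin A_g}\mathsf G_{\bar b}$. If $h>g+1$, choose $i$ with $g<i<h$ and $|r_i|$ minimal. The last step of $r_i$ starts at an end point or at a mark with a shorter ranker. So it starts at a point $\le x_g$ or at a point $\ge x_h$.

In the first case $a_i$ does not occur in $(x_g;x_i)$. The displayed $a_i$ is then the first $a_i$ in every word of the product, and we put $\psi_{g,h}=\psi_{g,i}\,\mathsf F_{a_i}\,\psi_{i,h}$. In the second case it is the last $a_i$, and we put $\psi_{g,h}=\psi_{g,i}\,\mathsf L_{a_i}\,\psi_{i,h}$. Now $\psi_{0,k+1}$ defines $P$. For $\mathsf X$-rankers the second case is impossible when $h=k+1$, so we obtain a future formula. □

**Proposition 2** *Complements of languages in $\mathrm{TL}^+[\mathsf G]$ are in $\ell\mathrm{TL}^+[\mathsf H]$. Complements of languages in $\mathrm{ITL}^+[\mathsf G]$ are in $\ell\mathrm{ITL}^+[\mathsf H]$.*

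*Proof:* For the first claim, by (R) it suffices to express that a single eager ranker $r$, possibly ending with some $\mathsf G_{\bar b}$, fails. If $r$ begins with $\mathsf Y_a$, then one cause of failure is $a\in\mathrm{im}(\alpha)$, which is the lazy formula $\mathsf Y_a\mathsf X_a\top$. In all other situations, both readings agree on all prefixes of $r$. Then $r$ fails if and only if it has a prefix $s\,\mathsf Z$ such that $s$ is defined and the symbol $\mathsf Z$ fails. This is expressed lazily by

$$s\,\mathsf H_{\bar b}\ \text{ if }\mathsf Z=\mathsf Y_b,\qquad s\,\mathsf X_b\top\ \text{ if }\mathsf Z=\mathsf G_{\bar b},\qquad s\top\wedge\neg\mathsf Y_b\varrho_s\ \text{ if }\mathsf Z=\mathsf X_b .$$

The last formula is correct by Lemma 1. Its negation sign is removed by the rules $\neg\mathsf Y_c\varphi\equiv\mathsf H_{\bar c}\vee\mathsf Y_c\neg\varphi$ and $\neg\mathsf W_c\varphi\equiv\mathsf X_c\neg\varphi$.

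For $\varphi\in\mathrm{ITL}^+[\mathsf G]$ we define a lazy formula $\varphi'$ that is equivalent to the negation of $\varphi$ on all intervals with finite left end. Exchange $\top$ with $\bot$ and $\wedge$ with $\vee$, and let

$$\begin{aligned}
(\mathsf G_{\bar a})'&=\top\,\mathsf F_a\top,\\
(\varphi\,\mathsf F_a\,\psi)'&=\mathsf H_{\bar a}\vee(\varphi'\,\mathsf F_a\top)\vee(\top\,\mathsf F_a\,\psi'),\\
(\varphi\,\mathsf L_a\,\psi)'&=\mathsf H_{\bar a}\vee(\varphi'\,\mathsf L_a\top)\vee(\top\,\mathsf L_a\,\psi')\vee\big(\top\,\mathsf L_a(\top\,\mathsf F_a\top)\big).
\end{aligned}$$

The very last disjunct holds exactly if the interval contains infinitely many $a$'s, in which case the eager $\mathsf L_a$ fails. In every other case, either $a$ does not occur or both readings cut the interval at the same finite position. The equivalence follows by induction. □

## 4 The Fragment $\mathrm{FO}^2$

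**Theorem 1** *For $L\subseteq\Gamma^\infty$ the following are equivalent, whether 2–7 are read eagerly or lazily.*

1. *$L\in\mathrm{FO}^2$.*
2. *$L\in\mathrm{ITL}^+[\mathsf G,\mathsf H]$.*
3. *$L\in\mathrm{ITL}$.*
4. *$L\in\mathrm{TL}$.*
5. *$L\in\mathrm{TL}^+[\mathsf G,\mathsf H]$.*
6. *$L$ is a positive ranker language with $\mathsf G$ and $\mathsf H$.*
7. *$L$ is a ranker language.*

The next proposition is the main step for all four theorems.

**Proposition 3** *Let $L$ be $m$-stable, let $n=m(|\Gamma|+1)+1$, and let $\alpha\in L$.*

1. *If $L$ satisfies (T1) for $m$, then $P_n(\alpha)\cap\mathrm{im}(\alpha)^{\mathrm{im}}\subseteq L$.*
2. *If $L$ satisfies (T2) for $m$, then $P_n(\alpha)\subseteq L$.*
3. *If $L$ satisfies (T3) for $m$, then $P^{\mathsf X}_n(\alpha)\subseteq L$.*

*Proof:* Write $S_j$ for $S_j(\alpha)$ in cases 1 and 2, and for $S_j^{\mathsf X}(\alpha)$ in case 3.

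*Every gap has a rich context.* Let $I$ be a gap of $S_n$, and let $I_j$ be the gap of $S_j$ enclosing it. The alphabets of $I_1\supseteq\dots\supseteq I_n$ form a descending chain, so they take at most $|\Gamma|+1$ values. By the choice of $n$, some $m+1$ consecutive intervals $I_j,\dots,I_{j+m}$ have the same alphabet $A$. Put $J=I_j$.

Let $j\le t<j+m$ and $a\in A$. The first $a$ of $I_t$ is one step $\mathsf X_a$ away from the left end of $I_t$. So it belongs to $S_{t+1}$ and is not in $I_{t+1}$. Since $I_{t+1}$ also contains an $a$, this first $a$ lies to the left of $I_{t+1}$. Letting $a$ and $t$ vary, we see that the marks in $J$ to the left of $I$ spell an $m$-rich word with alphabet $A$. If $J$ is bounded, the same argument with $\mathsf Y_a$ applies to the right of $I$. If $J$ is unbounded, then $A=\mathrm{im}(\alpha)$ in cases 1 and 2.

*The gaps can be refilled.* Let $\beta$ belong to the left-hand side of the claimed inclusion. We turn $\alpha$ into $\beta$ by replacing the contents of the gaps of $S_n$, one at a time and from left to right. Consider the step for the gap $I$, with $J$ and $A$ as above. All marks are kept, and no gap ever receives a new letter. So in the current word the part corresponding to $J$ is still a word over $A$, and the portion $e$ of it to the left of $I$ is $m$-rich with alphabet $A$.

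If $J$ is bounded, the same holds for the portion $f$ to the right of $I$. The step then replaces a factor $euf$ by $evf$ with $u,v\in A^*$. By (S), applied first to $e$ and then to $f$, the factors

$$euf,\qquad (efe)uf=e(f\,eu\,f),\qquad ef$$

can be exchanged without affecting membership in $L$. The same is true with $v$ in place of $u$. So the step stays in $L$.

If $J$ is unbounded, the step has the form $pe\gamma\mapsto pe\delta$ with $\gamma,\delta\in A^\infty$. Here $\mathrm{im}(\gamma)=\mathrm{im}(\alpha)$, and $\mathrm{im}(\delta)$ is $\mathrm{im}(\alpha)$ or, in the last step, $\mathrm{im}(\beta)$. In each of the three cases the assumed tail condition applies, and the step stays in $L$. Hence $\beta\in L$. □

**Lemma 2** *If $L$ is defined by an $\mathrm{FO}^2$-sentence of quantifier depth at most $d$, where $d\ge1$, then $L$ is $2d$-stable and satisfies (T1) for $2d$.*

*Proof:* Let $e_1,\dots,e_d,f_1,\dots,f_d$ have the alphabet $A$. We show that Duplicator wins $d$ rounds on each of the pairs

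$$\begin{aligned}
&p\,e_d\cdots e_1\,u\,f_1\cdots f_d\,\gamma, &&p\,e_d\cdots e_1\,v\,f_1\cdots f_d\,\gamma &&(u,v\in A^*,\ \gamma\in\Gamma^\infty),\\
&p\,e_d\cdots e_1\,\gamma, &&p\,e_d\cdots e_1\,\delta &&(\gamma,\delta\in A^\infty\cap A^{\mathrm{im}}).
\end{aligned}$$

The second pair gives (T1). The first gives (S), because for $e=e_d\cdots e_1f_1\cdots f_d$ both words in (S) have the displayed form.

Let *zone $0$* consist of $u$ and $v$ in the first pair, and of $\gamma$ and $\delta$ in the second. Zone $i+1$ extends zone $i$ by $e_{i+1}$ and, in the first pair, by $f_{i+1}$. Outside zone $0$ the two words are copies of each other. Duplicator ensures that after $i$ rounds, matching pebbles are both in zone $i$ or on copies of one position.

Suppose that in round $i+1$ Spoiler pebbles an $a$-position $x$. Let the other pebble on that word be at $z$, and its mate at $z'$. If $x=z$, Duplicator answers $z'$. If $x$ is outside zone $i$, she answers with its copy. Otherwise $x$ is in zone $i$ and $a\in A$, and there are two cases.

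- If $x<z$, then $z'$ is not to the left of zone $i$. She answers with an $a$ in $e_{i+1}$. She does the same if the other pebble has not been placed.
- If $x>z$, then $z'$ is not to the right of zone $i$. She answers with an $a$ in $f_{i+1}$ or, in the second pair, with an $a$ in zone $0$ beyond $z'$.

Each answer preserves labels, order, and the invariant. □

**Lemma 3** *In either reading, every formula of $\mathrm{TL}$ or $\mathrm{ITL}$ is equivalent to a Boolean combination of statements "$r(\alpha)$ is defined" and "$q(\alpha)<r(\alpha)$" about non-empty rankers. For $\mathrm{TL}_{\mathsf X}$ and $\mathrm{ITL}_{\mathsf F}$, only $\mathsf X$-rankers are needed. All these statements are expressible in $\mathrm{FO}^2$.*

*Proof:* For $\mathrm{TL}$, use (R). For $\mathrm{ITL}$, name the ends of the current interval by rankers $(q;r)$, where an empty $q$ means $0$ and an empty $r$ means $\infty$. Then $\varphi\,\mathsf F_a\,\psi$ holds on $(q;r)$ if and only if $q\mathsf X_a$ is defined, it is smaller than $r$ (automatically so for empty $r$), $\varphi$ holds on $(q;q\mathsf X_a)$, and $\psi$ holds on $(q\mathsf X_a;r)$. The modality $\mathsf L_a$ is unfolded likewise with $r\mathsf Y_a$. In a future formula, $\mathsf L_a$ is met only with non-empty $r$, so no $\mathsf Y$-ranker is created.

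For a non-empty eager ranker $r$, we express "$r(\alpha)=x$" by an $\mathrm{FO}^2$-formula $\mu_r(x)$. For $r=s\,\mathsf X_a$ let

$$\nu(x)=\big(\lambda(x)=a\wedge\exists y<x\colon\mu_s(y)\big),\qquad \mu_r(x)=\nu(x)\wedge\neg\exists y<x\colon\nu(y).$$

The second conjunct of $\nu$ is omitted for empty $s$. For $r=s\,\mathsf Y_a$ reverse both inequalities. The two kinds of statements are now $\exists x\,\mu_r(x)$ and $\exists x\exists y\,(x<y\wedge\mu_q(x)\wedge\mu_r(y))$. The sets $A^{\mathrm{im}}$ are in $\mathrm{FO}^2$ as well, since $a\in\mathrm{im}(\alpha)$ means that $\mathsf X_a$ is defined and the eager $\mathsf Y_a$ is not.

For lazy rankers we may therefore fix $A=\mathrm{im}(\alpha)$. Write a lazy $\mathsf Y$-ranker as $st$, where $s$ is its longest prefix using only letters of $A$. It reaches $\infty$ if $t$ is empty, it is undefined if $t$ is an $\mathsf X$-ranker, and otherwise it agrees with the eager ranker $t$. Thus on $A^{\mathrm{im}}$ every lazy statement is constant or equivalent to an eager one. □

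*Proof (Theorem 1):* The implications "2 ⇒ 3" and "5 ⇒ 4" hold because atomic modalities are abbreviations. By (R) we have "4 ⇔ 7" and "5 ⇔ 6". Lemma 3 gives "3 ⇒ 1" and "4 ⇒ 1". It remains to derive 2 and 5 from 1.

By Lemma 2 and Proposition 3, there is an $n$ such that $L$ is the union of the finitely many sets $P_n(\alpha)\cap A^{\mathrm{im}}$ with $\alpha\in L$ and $A=\mathrm{im}(\alpha)$. The monomial $P_n(\alpha)$ ends with $A^\infty$. So intersecting it with $A^{\mathrm{im}}$ just demands that each $a\in A$ occurs infinitely often. Eagerly, this demand is $\mathsf X_a\top\wedge\mathsf H_{\bar a}$ in $\mathrm{TL}$ and $(\top\,\mathsf F_a\top)\wedge\mathsf H_{\bar a}$ in $\mathrm{ITL}$. With Proposition 1 we obtain the eager versions of 2 and 5.

For the lazy versions, decompose the complement of $L$ in this way. Then $L$ is a positive combination of complements of monomials $P_n(\alpha)$ and of conditions "$a$ occurs finitely often". Propositions 1 and 2 cover the former. The latter are expressed lazily by $\mathsf H_{\bar a}\vee\mathsf Y_a\mathsf G_{\bar a}$ and by $\mathsf H_{\bar a}\vee(\top\,\mathsf L_a\,\mathsf G_{\bar a})$. □

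## 5 The Fragment $\Sigma_2\cap\mathrm{FO}^2$

We add the topological condition of [3] as a sixth assertion and prove it along with the others.

**Theorem 2** *For $L\subseteq\Gamma^\infty$ the following are equivalent.*

1. *$L\in\Sigma_2\cap\mathrm{FO}^2$.*
2. *$L\in\mathrm{ITL}^+[\mathsf G]$.*
3. *$L\in\mathrm{TL}^+[\mathsf G]$.*
4. *$L$ is a positive ranker language with $\mathsf G$.*
5. *$L$ is a ranker language with $\mathsf G$ in which $\mathsf Y$-rankers occur only positively.*
6. *$L$ is open and in $\mathrm{FO}^2$.*

**Lemma 4** *Every $L\in\Sigma_2$ is open, and it satisfies the implication from left to right in (S) for all sufficiently large $m$.*

*Proof:* Let $k\ge1$ bound the lengths of both quantifier blocks of a sentence for $L$. Let $\alpha\in L$, and fix witnesses for the existential variables. Suppose that a finite factor or a suffix $\eta$ of $\alpha$ contains no witness and has all words over $A$ of length at most $k$ as scattered subwords. Then we stay in $L$ if we replace $\eta$ by any word over $A$, which has to be finite unless $\eta$ is a suffix. Indeed, keep the witnesses and consider any values of the universal variables in the new word. Those inside the replacement can be moved into $\eta$ with the same labels and order. This gives an assignment in $\alpha$ that satisfies the same atomic formulas.

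For openness, let $A=\mathrm{im}(\alpha)$, and let $\eta\in A^\infty$ be a suffix beyond all witnesses. For (S), let $\alpha=pe\gamma$, where $e$ is $k(k+1)$-rich with alphabet $A$. Then $e=e'\eta e''$ for a $k$-rich factor $\eta$ with alphabet $A$ and without witnesses. Replacing $\eta$ by $\eta e''ue'\eta$ yields $peue\gamma$. □

**Lemma 5** *Let $L$ be $m$-stable. If $L$ is open, it satisfies (T2) for $m$. If $L$ is open and closed, it satisfies (T3) for $m$.*

*Proof:* Let $pe\gamma\in L$ with $\mathrm{im}(\gamma)=A$. Openness gives a prefix $w$ of $\gamma$ with $pewA^\infty\subseteq L$. So $pewe\delta\in L$, and $pe\delta\in L$ by (S).

If $L$ is also closed, then its complement satisfies (T2), too. Hence $pe\gamma\in L\iff pe\,e^\omega\in L$ for all $\gamma\in A^\infty$, where $\varepsilon^\omega=\varepsilon$. This implies (T3). □

**Lemma 6** *Languages in $\ell\mathrm{TL}^+[\mathsf H]$ or $\ell\mathrm{ITL}^+[\mathsf H]$ are closed. Languages in $\mathrm{TL}^+[\mathsf G]$ or $\mathrm{ITL}^+[\mathsf G]$ are open. All $\mathsf X$-ranker languages, with or without atomic modalities, are open and closed.*

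*Proof:* The second claim follows from the first by Proposition 2. Both apply to an $\mathsf X$-ranker without atomic modality, because its two readings agree. Taking Boolean combinations gives the third claim.

Suppose that a language $L$ as in the first claim is not closed. Then there is a word $\alpha\notin L$, with $A=\mathrm{im}(\alpha)$, such that every set $uA^\infty$ containing $\alpha$ meets $L$. In particular, $\alpha$ is infinite. Taking longer and longer $u$, we get words $\beta_1,\beta_2,\ldots\in L$ with two properties. Every finite prefix of $\alpha$ is a prefix of almost all $\beta_j$, and the letters outside $A$ occupy the same finitely many positions in $\alpha$ and in all $\beta_j$.

Lazy steps are continuous in the following sense. Let $x_j\to x$ in $\mathbb N\cup\{\infty\}$, and let $\mathsf Z\in\{\mathsf X_a,\mathsf Y_a\}$ be defined at $x_j$ in $\beta_j$ for all $j$. Then $\mathsf Z(x)$ is defined in $\alpha$, and $\mathsf Z(x_j)\to\mathsf Z(x)$. There are three cases.

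- If $a\notin A$, all words have the same finite set of $a$-positions, so $\mathsf Z(x_j)=\mathsf Z(x)$ for large $j$.
- If $a\in A$ and $x$ is finite, then $x_j=x$ for large $j$, and the step is determined by a finite prefix of $\alpha$.
- If $a\in A$ and $x=\infty$, then $\mathsf Z(x)=\infty$. Each finite $a$-position of $\alpha$ is, for large $j$, an $a$-position of $\beta_j$ below $x_j$. Hence $\mathsf Z(x_j)\to\infty$.

We claim, for all sequences with the two properties above, that a formula of $\ell\mathrm{TL}^+[\mathsf H]$ which holds at $x_j$ in every $\beta_j$ holds at the limit $x$ in $\alpha$. We claim the same for $\ell\mathrm{ITL}^+[\mathsf H]$ and convergent intervals $(x_j;y_j)\to(x;y)$.

The proof is by induction on the formula. Constants and conjunctions are immediate, and for a disjunction we pass to a subsequence. For $\mathsf X_a,\mathsf Y_a,\mathsf F_a,\mathsf L_a$ we use continuity; strict inequalities survive in the limit because $\infty<\infty$. Finally, suppose that $\mathsf H_{\bar a}$ fails in $\alpha$. In $\mathrm{TL}$, there is then a finite $a$-position below $x$. In $\mathrm{ITL}$, the point $x$ is finite and there is a finite $a$-position in $(x;y)$. In both cases the same position makes $\mathsf H_{\bar a}$ fail in almost all $\beta_j$.

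Applying this to the formula for $L$, with the constant end points $0$ and $\infty$, gives $\alpha\in L$, a contradiction. □

*Proof (Theorem 2):* "1 ⇒ 6" is contained in Lemma 4.

"6 ⇒ 1, 2, 3": By Lemmas 2 and 5 and Proposition 3, there is an $n$ such that $L$ is the union of the finitely many monomials $P_n(\alpha)$ with $\alpha\in L$. So $L\in\Sigma_2$, and Proposition 1 yields 2 and 3.

"3 ⇒ 4" holds by (R), and 4 is a special case of 5. Each of 2 and 5 implies 6 by Lemmas 3 and 6. □

Every set of finite words is open. So Theorem 2 also gives Corollary 1 of [1]: a subset of $\Gamma^*$ is in $\mathrm{FO}^2$ exactly if it is a positive ranker language with $\mathsf G$.

## 6 The Fragment $\Delta_2$

The formulas and rankers of this section never take a step from $\infty$, so their two readings agree. The inclusion $\Delta_2\subseteq\mathrm{FO}^2$ is not assumed; it follows from the proof.

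**Theorem 3** *For $L\subseteq\Gamma^\infty$ the following are equivalent.*

1. *$L\in\Delta_2$.*
2. *$L\in\mathrm{ITL}^+_{\mathsf F}[\mathsf G]$.*
3. *$L\in\mathrm{ITL}_{\mathsf F}$.*
4. *$L\in\mathrm{TL}_{\mathsf X}$.*
5. *$L\in\mathrm{TL}^+_{\mathsf X}[\mathsf G]$.*
6. *$L$ is a positive $\mathsf X$-ranker language with $\mathsf G$.*
7. *$L$ is an $\mathsf X$-ranker language.*

*Proof:* "1 ⇒ 2, 5": Lemma 4, applied to $L$ and to its complement, shows that $L$ is open, closed, and $m$-stable for some $m$. By Lemma 5 and Proposition 3, it is a finite union of monomials $P_n^{\mathsf X}(\alpha)$. Now apply Proposition 1.

The implications "2 ⇒ 3" and "5 ⇒ 4" expand $\mathsf G_{\bar a}$. By (R) we have "4 ⇔ 7" and "5 ⇔ 6".

"3 ⇒ 4" follows from Lemma 3, since by Lemma 1 the statement $q(\alpha)<r(\alpha)$ is expressed by $q\top\wedge r\varrho_q$.

"7 ⇒ 1": By Lemmas 3 and 6, both $L$ and its complement are open and in $\mathrm{FO}^2$. By Theorem 2, both are in $\Sigma_2$. □

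## 7 The Fragment $\Pi_2\cap\mathrm{FO}^2$

**Theorem 4** *For $L\subseteq\Gamma^\infty$ the following are equivalent.*

1. *$L\in\Pi_2\cap\mathrm{FO}^2$.*
2. *$L\in\ell\mathrm{ITL}^+[\mathsf H]$.*
3. *$L\in\ell\mathrm{TL}^+[\mathsf H]$.*
4. *$L$ is a positive lazy ranker language with $\mathsf H$.*
5. *$L$ is a lazy ranker language with $\mathsf H$ in which $\mathsf Y$-rankers occur only positively.*

*Proof:* For "1 ⇒ 2, 3", apply Theorem 2 to the complement of $L$ and then use Proposition 2. By (R) we have "3 ⇒ 4", and 4 is a special case of 5. If 2 or 5 holds, then $L$ is closed and in $\mathrm{FO}^2$ by Lemmas 3 and 6. Its complement is therefore in $\Sigma_2\cap\mathrm{FO}^2$ by Theorem 2. □

## 8 Conclusion

All four characterizations come from refilling the gaps of a skeleton. The bounded contexts are handled by stability alone, and the fragments differ only in which tails may be exchanged.

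| Fragment | Tail condition | Resulting description of $L$ | |
|---|---|---|---|
| $\mathrm{FO}^2$ | (T1) | union of sets $P_n(\alpha)\cap\mathrm{im}(\alpha)^{\mathrm{im}}$ | Thm. 1 |
| $\Sigma_2\cap\mathrm{FO}^2$ | (T2) | union of monomials $P_n(\alpha)$ | Thm. 2 |
| $\Delta_2$ | (T3) | union of monomials $P_n^{\mathsf X}(\alpha)$ | Thm. 3 |
| $\Pi_2\cap\mathrm{FO}^2$ | (T2) for the complement | complement of a union of monomials $P_n(\alpha)$ | Thm. 4 |

The inclusions between fragments of $\mathrm{ITL}$ and $\mathrm{TL}$ in Propositions 1 and 2 of [1] follow from the theorems. Our formulas enumerate skeletons, however, and we have made no attempt to keep them small. For converting a given formula, the direct translations of [1] remain preferable.
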